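\documentclass{article}
\usepackage{amsmath,amssymb}

\def\alg{{\mathfrak g}}
\def\s{{\mathfrak s}}
\def\n{{\mathfrak n}}
\def\q{{\mathfrak q}}
\def\CC{{\mathbb C}}
\def\Cas{{\cal C}}
\def\EE{{\cal E}}
\def\co{\Delta}
\def\ep{\epsilon}
\def\la{\lambda}
\def\ad{\operatorname{ad}}
\def\tr{\operatorname{tr}}
\def\End{\operatorname{End}}
\def\pf{\noindent{\bf Proof:} }
\def\endpf{\hfill$\square$\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Quantum Loop Coproducts and Their Anomalies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Musso proved that loop coproducts send Casimir functions to functions in involution, and asked for a quantum version of this theorem. We prove one for the rational loop coproducts of an arbitrary finite-dimensional complex Lie algebra and for all Casimirs of degree at most three.

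We then show that no quantum version holds for all Casimirs. There is a $30$-dimensional Lie algebra, with Casimirs of degrees two and five, whose Gaudin Hamiltonians on five or more sites have no commuting lifts to the enveloping algebra, whatever lower order terms are added. If the lifts must keep the coalgebra symmetry, three sites are enough, and for a larger Lie algebra the two-body loop coproduct already fails.
\end{abstract}

\section{Introduction}

The Gaudin model \cite{Gaudin} and the coproduct method \cite{BR} both produce commuting Hamiltonians from the Casimir functions of a Poisson algebra. Musso \cite{Musso} showed that they are instances of one involution theorem for families of maps called loop coproducts (see also \cite{Musso2}). For Lie--Poisson algebras the theorem needs no assumption on the Lie algebra $\alg$, and the completeness of the resulting non-reductive Gaudin models was studied in \cite{Y2}. These results are classical. Whether the theorem extends to quantum systems is the first open question of \cite{Musso}.

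The answer is known for special Lie algebras. For reductive $\alg$ the Gaudin Hamiltonians are quantized by the centre at the critical level \cite{FF,FFR}, with explicit formulas in type A \cite{Ta}. The two-body loop coproducts, or bending flows, are treated in \cite{CFR}. The necessary central elements also exist for certain centralizers \cite{AP,Mo1} and for Takiff algebras \cite{Mo2}. Yakimova \cite{Y1} proved that the symmetrization of a Casimir of a reductive $\alg$ is central at the critical level exactly when a certain tensor, built from three adjoint operators, vanishes. For reductive $\alg$ this covers degrees up to three. Cohomological obstructions to quantizing general integrable systems are described in \cite{GvS,ST}. We know of no earlier example of a rational Gaudin model that is actually obstructed.

Here we treat arbitrary Lie algebras. Theorem \ref{main} is a quantum loop coproduct theorem for Casimirs of degree at most three. Theorems \ref{gaudin} and \ref{twobody} show that the restriction on the degree cannot be dropped, so that the question of \cite{Musso} has a negative answer in general. They exclude all choices of ordering and of quantum corrections, and not only those coming from the critical level. Yakimova's tensor is our starting point in both directions. The idea of testing a candidate against the quadratic Hamiltonians goes back to Rybnikov \cite{Ry}.

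Section \ref{classical} recalls the classical construction and defines lifts. Section \ref{quantum} proves the quantum theorem and applies it to the two-photon algebra. Section \ref{anomaly} gives the anomalous Gaudin model and section \ref{bending} the anomalous two-body loop coproduct. Section \ref{conclusion} lists what remains open.

\section{Loop coproducts and their lifts}\label{classical}

Let $\alg$ be a finite-dimensional complex Lie algebra with basis $y^\alpha$, and put $\partial_\alpha=\partial/\partial y^\alpha$. A Casimir is an element of $S(\alg)^\alg$. Let $\iota_j$ be the inclusion of the $j$-th summand in $\alg^{\oplus N}$ and let $\co=\sum_j\iota_j$. For distinct numbers $\ep_j$, the Gaudin loop coproduct is
\begin{equation}\label{gau}
\co_\la=\sum_{j=1}^N\frac{\iota_j}{\la-\ep_j}.
\end{equation}
To generalize the coproduct method, \cite{Musso} uses the chain of two-body maps
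\begin{equation}\label{chain}
\co^{(k)}_\la=\frac{\iota_1+\dots+\iota_{k-1}}{\la}+\frac{\iota_k}{\la-\ep},\qquad k=2,\dots,N.
\end{equation}
All these maps are extended multiplicatively to $S(\alg)$. By Theorem 1 of \cite{Musso}, in either case the images of the Casimirs Poisson commute with each other and with $\co(\alg)$.

Let $\varpi$ denote symmetrization, from a symmetric algebra to the enveloping algebra. A \emph{lift} of a homogeneous polynomial $f$ is any element $\varpi(f+\text{terms of lower degree})$. A lift in $U(\alg)^{\otimes N}$ is \emph{symmetric} if it commutes with $\co(\alg)$, that is, if it keeps the coalgebra symmetry. For homogeneous $f,g$,
\begin{equation}\label{parity}
[\varpi f,\varpi g]=\varpi\big(\{f,g\}+\text{terms of degree lower by }2,4,\dots\big),
\end{equation}
as one sees by applying the antipode. The remainder vanishes if $g$ is linear.

\section{Quantum loop coproducts}\label{quantum}

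Our positive result is the following.

\begin{theorem}\label{main}
Let $\alg$ be any finite-dimensional complex Lie algebra and $B$ an associative unital algebra. Let $\co^{(k)}_\la:\alg\to B$ be linear maps, rational in $\la$, such that
\begin{eqnarray}
&&[\co^{(i)}_\la(a),\co^{(k)}_\mu(b)]=\co^{(i)}_\la\big([a,f_{ik}(\la,\mu)b]\big),\qquad k>i,\label{q1}\\
&&[\co^{(k)}_\la(a),\co^{(k)}_\mu(b)]=\frac{\co^{(k)}_\la([a,b])-\co^{(k)}_\mu([a,b])}{\mu-\la},\label{q2}
\end{eqnarray}
for some $f_{ik}(\la,\mu)\in\End\alg$. Let $\hat\co^{(k)}_\la:S(\alg)\to B$ be the linear map sending a monomial to the symmetrized product of the images of its factors. Then, for Casimirs $\Cas,\Cas'$ of degree at most three,
\begin{eqnarray}
&&[\hat\co^{(i)}_\la(\Cas),\co^{(k)}_\mu(b)]=0,\qquad k>i,\label{c1}\\
&&[\hat\co^{(i)}_\la(\Cas),\hat\co^{(k)}_\mu(\Cas')]=0\qquad\text{for all }i,k.\label{c2}
\end{eqnarray}
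\end{theorem}

The hypotheses hold in $U(\alg)^{\otimes N}$ for (\ref{chain}), and for (\ref{gau}) with any constant element of $\alg^*$ added.

The proof needs two lemmas. For a module $E$ put $\tau_E(x,y,a)=\tr_E((xy+yx)a)$. This symmetric form is additive in exact sequences and $\tau_{E^*}=-\tau_E$. The form $\tau=\tau_\alg$ vanishes when one argument is in the nilradical $\n$. The first lemma is in the spirit of Duflo's observation that odd traces annihilate Casimirs, and uses an induction typical of the orbit method \cite{Du}.

\begin{lemma}\label{trace}
Let $\Cas$ be a Casimir and let $d^2\Cas(\xi)\in\alg\otimes\alg$ be its Hessian at $\xi\in\alg^*$. Then $\tau(d^2\Cas(\xi),a)=0$ for every $a$ in the stabilizer $\alg_\xi$.
\end{lemma}

\pf We use induction on $\dim\alg$. If $\n$ is central, then $\alg$ is reductive, hence self-dual, and $\tau=0$. Otherwise put
$$
{\mathfrak h}=\{x:\xi([x,\n])=0\},\quad {\mathfrak m}=\n\cap{\mathfrak h},\quad {\mathfrak m}'=\n\cap\alg_\xi,\quad {\mathfrak k}={\mathfrak h}/({\mathfrak m}\cap\ker\xi).
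$$
Then $\dim{\mathfrak k}<\dim\alg$, and the image of $\mathfrak m$ in $\mathfrak k$ is central, of dimension at most one. The pairing $\xi([\cdot,\cdot])$ shows that, as $\mathfrak h$-modules, $\alg/{\mathfrak h}$ is dual to $\n/{\mathfrak m}'$ and $\n/{\mathfrak m}$ is self-dual. So on $\mathfrak h$ we have
$$
\tau=\tau_{\mathfrak h}-\tau_\n+\tau_{{\mathfrak m}'}=\tau_{\mathfrak k}+\tau_{{\mathfrak m}'}.
$$

For $\xi'\in\xi+\n^\perp$ we have $d\Cas(\xi')\in\alg_{\xi'}\subset\mathfrak h$. Hence $\Cas(\xi')$ depends only on $\xi'|_{\mathfrak h}$. It defines an invariant polynomial on ${\mathfrak k}^*$, or on a level set of a central element of $\mathfrak k$. After homogenization this is a Casimir of $\mathfrak k$, whose Hessian agrees with that of $\Cas$ in $({\mathfrak h}/{\mathfrak m})^{\otimes2}$. By induction $\tau_{\mathfrak k}$ contributes zero.

Modulo $\n$, the Hessian is a combination of tensor products of the vectors $x_\eta=\partial_\eta d\Cas(\xi)\in\mathfrak h$, with $\eta\in\n^\perp$. Take $n\in{\mathfrak m}'$ and differentiate the identity $\xi'([d\Cas(\xi'),n])=0$ at $\xi$, along $\eta$ and along an arbitrary $\eta'$. Two of the three terms vanish, and we obtain $\eta'([x_\eta,n])=0$. So the $x_\eta$ act as zero on ${\mathfrak m}'$, and $\tau_{{\mathfrak m}'}$ contributes zero as well.
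\endpf

Write a Casimir of degree $d$ as $\Cas=\sum_r c_rX_r^d$ with $X_r\in\alg$. For a homogeneous polynomial map $\phi$ of degree $d$ put $\langle\phi(X)\rangle=\sum_rc_r\phi(X_r)$. The invariance of $\Cas$ means that $\langle d\phi_X([b,X])\rangle=0$ for all $b$. Let $k\ge1$ and let $\psi$ have degree $d-k$. Take $b=y^\alpha$, take for $\phi$ the $\alpha$-th coordinate of $\ad_X^ka$ times $\psi(X)$, and sum over $\alpha$. Since $\tr\ad$ vanishes on commutators, the result is
\begin{equation}\label{div}
\langle d\psi_X(\ad_X^{k+1}a)\rangle=\langle\tr(\ad_X^k\ad_a)\,\psi(X)\rangle .
\end{equation}

\begin{lemma}\label{cubic}
For a homogeneous cubic Casimir, the operator $M=\langle\ad_X^3\rangle$ is zero.
\end{lemma}

\pf By (\ref{div}), $Ma=\frac12\langle\tau(X,X,a)X\rangle$. So $M\n=0$, and $\xi(Ma)=\frac1{12}\tau(d^2\Cas(\xi),a)$. By Lemma \ref{trace} this is zero whenever $\xi$ vanishes on $[a,\alg]$, so $Ma\in[a,\alg]$. Also $[a,Ma]=M[a,a]=0$, because $M$ is the action of the central element $\varpi(\Cas)$. Hence $Ma=0$ if $\ad_a$ is semisimple. In particular $M$ vanishes on a Levi subalgebra.

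Let $a$ be in the radical and let $\delta$ be the semisimple part of $\ad_a$. It is a derivation annihilating $\Cas$, so $\Cas$ is a Casimir of $\CC\delta\ltimes\alg$. In this algebra $\delta$ is ad-semisimple, while $a-\delta$ is an ad-nilpotent element of the radical and so lies in the nilradical. Thus $Ma=M\delta+M(a-\delta)=0$.
\endpf

\noindent{\bf Proof of Theorem \ref{main}:} By (\ref{q1}), the commutator in (\ref{c1}) equals $\hat\co^{(i)}_\la(\{\Cas,f_{ik}b\})=0$. This also gives (\ref{c2}) for $i\ne k$. For $i=k$ we follow the scheme of \cite{FFR}.

Let $\kappa$ be the Killing form, and consider the affine algebra
$$
[a[m],b[n]]=[a,b][m+n]-\tfrac m2\,\delta_{m+n,0}\,\kappa(a,b).
$$
Its vacuum module is $U(\alg_-)$, where $\alg_-$ is spanned by the negative modes. This module is a vertex algebra for every $\alg$ \cite{Kac}. Its centre $\mathfrak z$ consists of the vectors killed by all $a[n]$, $n\ge0$. The centre is a commutative subalgebra of $U(\alg_-)$, stable under the derivation $a[-n]\mapsto n\,a[-n-1]$; the proof in \cite[\S3.3]{Fr} does not use simplicity of $\alg$.

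We claim that $\langle X[-1]^d\rangle\in\mathfrak z$ for $d\le3$. It is killed by $a[0]$. With $b=\ad_X^2a$, we have in the vacuum module
\begin{eqnarray*}
a[1]X[-1]&=&-\tfrac12\kappa(a,X),\\
a[1]X[-1]^2&=&b[-1]-\kappa(a,X)X[-1],\\
a[1]X[-1]^3&=&\tfrac32\big(X[-1]b[-1]+b[-1]X[-1]-\kappa(a,X)X[-1]^2\big)\\
&&{}+\tfrac12(\ad_X^3a)[-2],\\
a[2]X[-1]^3&=&-(\ad_X^3a)[-1].
\end{eqnarray*}
All other positive modes give zero. Now apply $\langle\cdot\rangle$. The first line vanishes because a linear Casimir is central. The others vanish by (\ref{div}) with $k=1$ and by Lemma \ref{cubic}.

By (\ref{q2}), at any regular point $\la$ the map
$$
a[-n-1]\mapsto\frac{(-\partial_\la)^n}{n!}\co^{(k)}_\la(a)
$$
defines a homomorphism $U(\alg_-)\to B$. It sends $\langle X[-1]^d\rangle$ to $\hat\co^{(k)}_\la(\Cas)$ and turns the derivation above into $-\partial_\la$. So all derivatives of $\hat\co^{(k)}_\la(\Cas)$ and $\hat\co^{(k)}_\la(\Cas')$ at one point commute. Equation (\ref{c2}) follows by rationality.
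\endpf

\subsection{The two-photon algebra}

The non-semisimple example of \cite{Musso} is the two-photon algebra $h_6$, whose fundamental Casimirs have degrees one and three. By Theorem \ref{main}, for every $N$ the symmetrizations of all their images under (\ref{chain}) commute. They also commute with $\co(U(h_6))$. So the coproduct of any commuting family in $U(h_6)$ may be added to them, as in the classical construction.

\section{An anomalous Gaudin model}\label{anomaly}

Fix $c\in\CC$ with $c^3\ne c$, and put $c_1=1$, $c_2=c$. Let $\s=\mathfrak{sl}_3\oplus\mathfrak{sl}_3\oplus\CC t$. For $\nu=1,2$ let $W_\nu$ be the standard module of the $\nu$-th $\mathfrak{sl}_3$, with $t$ acting as $c_\nu$. Put
$$
V=W_1\oplus W_1^*\oplus W_2\oplus W_2^*,\qquad \alg_c=\s\ltimes(V\oplus\CC z).
$$
Here $z$ is central, and the only nonzero brackets in $V$ are $[\bar p_a,p_b]=\delta_{ab}z$, for dual bases $p_a,\bar p_a$ of $W_\nu,W_\nu^*$. The dimension of $\alg_c$ is $30$. We write $\alg=\alg_c$, and $J$ for the action of $t$ on $V$.

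For $s\in\mathfrak{sp}(V)$ define $m(s)\in S^2V$ by $\{m(s),v\}=z\,sv$. The matrix units acting on $W_\nu$ have $m(E_{ab})=p_a\bar p_b$. For $s\in\s$, the elements $\tilde s=s-m(s)/z$ commute with $V$ and transform under $\s$ as $s$ does. This standard decoupling turns Casimirs of $\s$ into rational Casimirs of $\alg$.

Let $S_\nu$ be the matrix with entries $E_{ab}-\frac13\delta_{ab}\sum_dE_{dd}$ in the $\nu$-th $\mathfrak{sl}_3$, and let
$$
F=\det(t+3c_1S_1)+\det(t+3c_2S_2)-t^3\in S^3(\s)^\s .
$$
With $n_\nu=c_\nu\sum_ap_a\bar p_a$, the substitution $s\mapsto m(s)$ sends $F$ to
$$
n_2^2(n_2+3n_1)+n_1^2(n_1+3n_2)-(n_1+n_2)^3=0 .
$$
Therefore
$$
Q=z\tilde t=zt-m(t),\qquad P=z^2F(\tilde s)
$$
are polynomial Casimirs of $\alg$, of degrees $2$ and $5$.

Let $\Omega=\sum_\alpha\partial_\alpha Q\otimes y^\alpha$, a symmetric invariant tensor. The residues of $\co_\la(Q)$ are the Gaudin Hamiltonians
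$$
H_i=\sum_{k\ne i}\frac{\Omega_{ik}}{\ep_i-\ep_k}.
$$
Fix $x\notin\{\ep_1,\dots,\ep_N\}$ and put $P_x=\co_x(P)$, $u_j=1/(x-\ep_j)$ and $z_j=\iota_j(z)$.

\begin{theorem}\label{gaudin}
If $N\ge5$, the functions $H_1,\dots,H_N,P_x$ have no pairwise commuting lifts to $U(\alg_c)^{\otimes N}$. If $N\ge3$, they have no pairwise commuting symmetric lifts.
\end{theorem}

We first show that the commutator of the symmetrizations is governed by an outer derivation of $\alg$. We then show that cancelling it would require a polynomial of low degree to agree with $1/(x-\rho)$ at all the points $\rho=\ep_j$.

\subsection{The commutator}

The symmetrized determinant of the matrix units acts on $\CC^3$ as $1/3$, since only the cyclic products $E_{ab}E_{bd}E_{da}$ with $a,b,d$ distinct contribute (compare \cite{Y1}). So $\varpi(F)$ acts on $W_\nu$ as $9c_\nu^3+c_\nu^3-c_\nu^3$, and with the opposite sign on $W_\nu^*$. That is, it acts on $V$ as
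$$
K=9J^3 .
$$
Define a linear form on $\End V$ by taking traces of diagonal blocks:
$$
\chi=\tr_{W_2}-\tr_{W_2^*}-c\,(\tr_{W_1}-\tr_{W_1^*}).
$$
Then
\begin{equation}\label{chi}
\chi(\s)=0,\qquad\chi(K)=54(c^3-c)\ne0 .
\end{equation}

Regard $K$ as a derivation of $\alg$ that kills $\s$ and $z$. Both $Q$ and $Q_K=zK-m(K)$ are Casimirs of $\CC K\ltimes\alg$. Put
$$
\co'_x=\sum_ju_j^2\,\iota_j,\qquad T=\tfrac12\,\co_x(z)\,\co'_x(Q_K).
$$

\begin{lemma}\label{comm}
The bracket $\{T,H_i\}$ lies in $S^4(\alg^{\oplus N})$, and $[\varpi P_x,\varpi H_i]=\varpi\{T,H_i\}$ up to terms of degree at most two.
\end{lemma}

\pf For $X\in\alg$ put $\theta=\ad_X\otimes1$. On the vectors $\theta^n\Omega$ the operator $1\otimes\ad_X$ acts as $-\theta$. In each of the factors $i$ and $k$ we use the identity
$$
\varpi(e^Yb)=\int_0^1e^{rY}b\,e^{(1-r)Y}dr=e^{Y/2}\,\frac{\sinh(\ad_Y/2)}{\ad_Y/2}(b)\,e^{Y/2}.
$$
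It gives $[e^{\co_xX},\Omega_{ik}]=\varpi\big(e^{\co_xX}(\phi(\theta)\Omega)_{ik}\big)$, where
\begin{eqnarray*}
\phi(\theta)&=&2\sinh\frac{(u_i-u_k)\theta}2\cdot\frac{u_i\theta/2}{\sinh(u_i\theta/2)}\cdot\frac{u_k\theta/2}{\sinh(u_k\theta/2)}\\
&=&(u_i-u_k)\Big(\theta-\frac{u_iu_k}{12}\theta^3+O(\theta^5)\Big).
\end{eqnarray*}
Take the part of degree five in $X$ and replace $X^5$ by $P$. The term in $\theta$ yields $\{P_x,H_i\}=0$. The term in $\theta^3$ involves the tensor
$$
\Theta=\sum\partial_\alpha\partial_\beta\partial_\gamma P\otimes(\ad_{y^\alpha}\ad_{y^\beta}\ad_{y^\gamma}\otimes1)\Omega .
$$
We claim that $\Theta=6z\Lambda$, where $z$ multiplies the first factor and
$$
\Lambda=\sum\partial_\alpha Q_K\otimes(\ad_{y^\alpha}\otimes1)\Omega\in\alg^{\otimes3},
$$
the sum running over a basis of $\CC K\ltimes\alg$. By the invariance of $Q$ and $Q_K$, the tensor $\Lambda$ is totally skew, and $\Theta$ is skew in its last two factors. So it is enough to compare the operators $\sum\partial_\alpha\partial_\beta\partial_\gamma P\,\ad_{y^\alpha}\ad_{y^\beta}\ad_{y^\gamma}$ and $6z\sum\partial_\alpha Q_K\ad_{y^\alpha}$ on $V$ and on $t$, with values taken modulo $\CC z$.

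On $V$ only indices in $\s$ contribute to the first operator, and both operators equal $6z^2K$. On $t$ the first one receives contributions only from $y^\alpha,y^\beta\in\s$ and $y^\gamma\in V$. With $F_{\alpha\beta\delta}$ the third derivatives of $F$ and $\pi=\sum(\bar p_a\otimes p_a-p_a\otimes\bar p_a)$, we have
$$
\partial_\alpha\partial_\beta P=\sum_\delta F_{\alpha\beta\delta}\big(z^2y^\delta-z\,m(y^\delta)\big),\qquad\sum_\gamma\partial_\gamma m(s)\otimes y^\gamma=(1\otimes s)\pi .
$$
Hence both operators send $t$ to $6z(1\otimes JK)\pi$. This proves the claim.

For three linear maps $\alg\to\alg^{\oplus N}$, let $\Lambda(\cdot,\cdot,\cdot)$ denote the cubic polynomial obtained by applying them to the factors of $\Lambda$. It vanishes when two of the maps coincide. Since $u_i-u_k=(\ep_i-\ep_k)u_iu_k$, the part of degree four of the commutator is
$$
-\tfrac12u_i^2\,\co_x(z)\,\Lambda(\co_x,\iota_i,\co'_x).
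$$
On the other hand,
$$
\{\co'_x(Q_K),H_i\}=\sum_{k}u_iu_k(u_i+u_k)\Lambda(\co'_x,\iota_i,\iota_k)=u_i^2\Lambda(\co'_x,\iota_i,\co_x).
$$
The lemma follows from the skew-symmetry of $\Lambda$.
\endpf

The coefficient of $\iota_j(K)$ in $T$ is $\vartheta_j=\frac12u_j^2\co_x(z)\co'_x(z)$. We shall restrict it to the line
\begin{equation}\label{line}
z_1=\ep_1-\rho,\qquad z_2=\rho-\ep_2,\qquad z_3=\dots=z_N=0 .
\end{equation}
There $\co_x(z)=(x-\rho)(u_1-u_2)$ and $\co'_x(z)=(x-\rho)(u_1^2-u_2^2)-(u_1-u_2)$. Hence
$$
\vartheta_j|_{\rho=\ep_j}=\tfrac12(u_1-u_2)^2\Big(u_1+u_2-\frac1{x-\ep_j}\Big).
$$
If $p$ is a polynomial of degree at most $d$, then $(x-\rho)p(\rho)-1$ is nonzero and has at most $d+1$ roots. Consequently, for any polynomial $g$,
\begin{equation}\label{interp}
\deg g\le d\ \text{ and }\ g(\ep_j)=\chi(K)\,\vartheta_j|_{\rho=\ep_j}\ \text{ for all }j\quad\Longrightarrow\quad N\le d+1 .
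\end{equation}

\subsection{Proof of Theorem \ref{gaudin}}

Suppose that $\varpi(H_i+\ell_i+{\rm const})$ and $\varpi(P_x+Y+R+\dots)$ commute, where $\ell_i$, $Y$, $R$ are homogeneous of degrees $1$, $4$, $3$. By (\ref{parity}) and Lemma \ref{comm},
\begin{eqnarray}
&&\{\ell_i,H_j\}=\{\ell_j,H_i\},\label{e0}\\
&&\{Y,H_1\}+\{P_x,\ell_1\}=0,\label{e1}\\
&&\{R+T,H_1\}+\{Y,\ell_1\}=0.\label{e2}
\end{eqnarray}

\noindent\emph{Step 1: the linear corrections.} Write $\ell_i=\sum_k\iota_k(\ell_{ik})$. Note that $(\ad_a\otimes1)\Omega=0$ only for $a\in\CC z$. The component of (\ref{e0}) in the factors $j,k$, for distinct $i,j,k$, gives $\ell_{ij}\equiv\ell_{ik}$ modulo $z$. The component in the factors $i,j$ gives $\ell_{ii}-\ell_{ij}\equiv\ell_{jj}-\ell_{ji}$. Thus, up to central terms,
$$
\ell_1=\iota_1(\sigma+w)+\co(b+b'),\qquad\sigma,b\in\s,\quad w,b'\in V .
$$
Set all variables from $V$ to zero in (\ref{e1}). The first bracket vanishes, and we get $\sum_\alpha\co_x(\partial_\alpha F)\,\iota_1[y^\alpha,\sigma]=0$. The variables $\co_x(\s)$ and $\iota_1(\s)$ are independent, so $\sigma$ commutes with all the gradients of $F$. These span an ideal containing both copies of $\mathfrak{sl}_3$. Hence $\sigma=\gamma t$ for a number $\gamma$.

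\medskip\noindent\emph{Step 2: reduction of (\ref{e2}).} Give weight $0$ to $\s$ and $K$, weight $1$ to $V$, and weight $2$ to $z$. The bracket respects this grading. The weight of $H_1$ is $2$, and that of $P_x$ and $T$ is $4$. Denote components of given weight by subscripts. By (\ref{e1}), $Y_5$ and $Y_6$ commute with $H_1$. The part of weight $6$ of (\ref{e2}) is
$$
\{R_4+T,H_1\}+\{Y_6,\gamma\iota_1(t)+\co(b)\}+\{Y_5,\iota_1(w)+\co(b')\}=0 .
$$
Put $Z=\sum_jz_j$ and $f=-\sum_j\ep_j\iota_j(J^{-1}w)$. For $v\in V$ we have $(\ad_v\otimes1)\Omega=z\otimes Jv-Jv\otimes z$, and therefore
$$
Z\,\iota_1(w)=\{f,H_1\}+z_1\co(w).
$$
With $R'=R_4+\{Y_5,f\}/Z$ we obtain
\begin{equation}\label{red}
\{R'+T,H_1\}+\gamma\{Y_6,\iota_1(t)\}=D,\qquad\{D,H_1\}=\{Y_6,H_1\}=0 .
\end{equation}
Here $D$ collects the brackets of $Y_5$ and $Y_6$ with elements of $\co(\alg)$, all of which commute with $H_1$.

\medskip\noindent\emph{Step 3: passage to matrices.} Define the \emph{level} as twice the degree minus the weight. So $z$, $V$ and $\s\oplus\CC K$ have levels $0$, $1$ and $2$. All the elements in (\ref{red}) have level $2$. Through the bracket they act on the space of level $1$, which is $V\otimes\CC^N$ with coefficients in $\CC[z_1,\dots,z_N,Z^{-1}]$.

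Let $e_j$ be the standard basis of $\CC^N$. The element $\iota_1(t)$ acts as $J\otimes\Pi$, where $\Pi$ is the coordinate projection onto $e_1$. The element $H_1$ acts as $J\otimes h$, where
\begin{equation}\label{h}
h\phi=\sum_{k\ne1}\frac{\phi_k-\phi_1}{\ep_1-\ep_k}\,(z_1e_k-z_ke_1).
\end{equation}
Apply $\chi\otimes{\rm id}$ to the operators of $R'$, $T$ and $Y_6$. This gives $N\times N$ matrices $\mathsf R$, $\mathsf T$ and $\mathsf Y$. Since $J$ is a nonzero scalar on each of the four summands of $V$, applying $\chi(J^{-1}\,\cdot\,)\otimes{\rm id}$ to (\ref{red}) gives
\begin{equation}\label{mat}
[\mathsf R+\mathsf T,h]+\gamma[\mathsf Y,\Pi]=\mathsf D,\qquad[\mathsf D,h]=[\mathsf Y,h]=0
\end{equation}
for some matrix $\mathsf D$.

Modulo $z_j$, an element of level $2$ acts on $\iota_j(V)$ only through its terms in $\iota_j(\s\oplus\CC K)$. So (\ref{chi}) yields
\begin{equation}\label{col}
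\mathsf Re_j\equiv\mathsf Ye_j\equiv0,\qquad\mathsf Te_j\equiv\chi(K)\vartheta_je_j\pmod{z_j}.
\end{equation}
The entries of $\mathsf Y$ and $Z\mathsf R$ are cubic in the $z_j$, and those of $\mathsf T$ are quadratic.

\medskip\noindent\emph{Step 4: an eigenvalue.} We work over $\CC(\rho)[\eta]/(\eta^2)$ and put
$$
z_j=(\ep_j-\rho)\,r_j,\qquad r=(1,\eta-1,0,\dots,0).
$$
At $\eta=0$ this is the line (\ref{line}), on which $Z=\ep_1-\ep_2$ is a nonzero constant. So the entries of
$$
G=\gamma\mathsf Y+\eta(\mathsf R+\mathsf T)
$$
are polynomials in $\rho$ of degree at most $3$. With $h'=h+\eta\Pi$, equations (\ref{mat}) give $[G,h']=\eta\mathsf D$.

Let $\psi$ be the vector with components $\psi_j=1/(\ep_j-\rho)$; it is the one-magnon Bethe vector of \cite{Gaudin}. From (\ref{h}) one checks that $h'\psi=\psi$, that $r^{\sf T}h'=r^{\sf T}$, and that
$$
\big((h'-1)\phi\big)_k=\frac{(\ep_k-\rho)\phi_k-(\ep_1-\rho)\phi_1}{\ep_1-\ep_k},\qquad k\ne1 .
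$$
So $\psi$ spans the kernel of $h'-1$. Since $\mathsf D$ commutes with $h$, the vector $(h'-1)G\psi=-\eta\mathsf D\psi$ is a multiple of $\psi$. It is annihilated by $r^{\sf T}$, and $r^{\sf T}\psi$ is invertible, so it is zero. Hence $G\psi=\hat g\psi$ for a scalar $\hat g$.

By (\ref{col}), $Ge_k=\eta\chi(K)\vartheta_ke_k+z_kB_k$, where the vectors $B_k$ are polynomials in $\rho$ of degree at most $2$. The $j$-th component of $G\psi=\hat g\psi$ then reads
$$
\hat g=\eta\,\chi(K)\,\vartheta_j+(\ep_j-\rho)\sum_kr_k(B_k)_j .
$$
So the coefficient $g$ of $\eta$ in $\hat g$ satisfies the hypothesis of (\ref{interp}) with $d=3$. It follows that $N\le4$, which proves the first assertion.

\medskip\noindent\emph{Step 5: symmetric lifts.} In this case $\ell_1$ is central. So we may take $R'=R_4$ and $G=\eta(\mathsf R+\mathsf T)$, which has degree at most $2$ in $\rho$. Moreover $R_4+T$ commutes with $\co(V)$, so $G$ kills ${\bf 1}=\sum_je_j$. Since $\psi-\psi_1{\bf 1}=O(\rho^{-2})$, the vector $G\psi$ is bounded as $\rho\to\infty$. Hence $\deg g\le1$, and (\ref{interp}) gives $N\le2$.
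\endpf

In particular, the centre at the critical level of $\alg_c$ has no homogeneous element with symbol $P[-1]$. Such an element would give a symmetric lift of $P_x$ commuting with the $\varpi(H_i)$, by the argument of section \ref{quantum}.

\section{The two-body loop coproduct}\label{bending}

We now obstruct (\ref{gau}) for $N=2$, which includes the first map of (\ref{chain}). The method is to enlarge $\alg$ by a Heisenberg algebra. This creates a third site, on which no operator implements $K$.

Take $c=2$. We define nine pairwise non-isomorphic irreducible $\s$-modules, arranged in two chains with common ends:
\begin{itemize}
\item $A_k=\Lambda^{k\bmod3}W_1$ for $k=0,\dots,6$, with the action of $t$ replaced by the scalar $k+\frac12$;
\item $A'_k=\Lambda^{k}W_2$ for $k=1,2$, with $t$ acting as $2k+\frac12$, together with $A'_0=A_0$ and $A'_3=A_6$.
\end{itemize}
Their direct sum $A$ has dimension $21$. Let $W_1$ act up the first chain by exterior multiplication, and let $W_1^*$ act down it by contraction, identifying $\Lambda^3$ with $\CC$. Let $W_2$ and $W_2^*$ act in the same way on the second chain. This defines an injective $\s$-map $\varphi:V\to\End A$.

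Make ${\cal M}=A\oplus A$ a $\alg$-module by $v(a,a')=(0,\varphi(v)a)$, with $z$ acting as zero. Its kernel is $\CC z$. Let $\EE=({\cal M}\oplus{\cal M}^*)^{\oplus42}$, with its natural symplectic form, and let
$$
\q=\alg\ltimes(\EE\oplus\CC\zeta),
$$
where $\EE\oplus\CC\zeta$ is the Heisenberg algebra. Define $m'(a)\in S^2\EE$ by $\{m'(a),w\}=\zeta\,aw$, and put $\check a=a-m'(a)/\zeta$. Then
$$
\check Q=\zeta^2Q(\check a),\qquad\check P=\zeta^5P(\check a)
$$
are Casimirs of $\q$, of degrees $4$ and $10$.

\begin{theorem}\label{twobody}
Let $N=2$, $\ep_3=(\ep_1+\ep_2)/2$ and $x\notin\{\ep_1,\ep_2,\ep_3\}$. There are no symmetric lifts to $U(\q)^{\otimes2}$ of $\co_x(\check P)$ and of a basis of the span of the functions $\co_\la(\check Q)$ that commute pairwise.
\end{theorem}

\begin{lemma}\label{rigid}
{\rm(i)} Let $B\in\End_\s\EE$ and $X\in\End_\s V$. If $[B,v]$ and $Xv$ act in the same way on $\EE$ for all $v\in V$, then $\chi(X)=0$.

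\noindent{\rm(ii)} Every $\q$-invariant of degree at most $3$ in $S(\q\oplus\q)$ is a polynomial in $z_1,z_2,\zeta_1,\zeta_2$.
\end{lemma}

\pf (i) Let $\alpha,\beta$ be the diagonal blocks of $B$ on the two copies of $A$ in one summand $\cal M$. Then $\beta\varphi(v)-\varphi(v)\alpha=\varphi(Xv)$. By Schur's lemma, $\alpha$ and $\beta$ are scalars on each of the nine modules, and $X$ is a scalar $x_\nu^+$ on $W_\nu$ and $x_\nu^-$ on $W_\nu^*$. So $\alpha+\beta$ increases by $x^+_\nu-x^-_\nu$ at each step of the $\nu$-th chain. Thus $6(x_1^+-x_1^-)=3(x_2^+-x_2^-)$, which says that $\chi(X)=0$.

(ii) The eigenvalues of $t$ are integers on $\alg$ and lie in $\frac12+\mathbb Z$ on $\EE$. So an invariant is even in $\EE$. Write it as $f_0+f_2$, according to the degree in $\EE$.

For a generic pair $(w_1,w_2)$ in $\EE^*\simeq\EE$, the equation $X_1w_1+X_2w_2=0$ with $X_j\in\alg$ forces $X_j\in\CC z$. To see this, take for $w_1$ a basis of $\cal M$ and for $w_2$ a basis of ${\cal M}^*$. Hence the part of $\{\co(\EE),f_0+f_2\}=0$ that is cubic in $\EE$ shows that $f_2$ does not involve the variables from $\s\oplus V$. The linear part then shows that $f_0$ is at most linear in them. Invariance under $\s$ leaves only $\iota_1(t)$ and $\iota_2(t)$ in $f_0$, and invariance under $V$ excludes these.

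So $f_2$ itself commutes with $\co(\EE)$, that is,
$$
\zeta_2^2f_2(w_1,w_2)=f_2(\zeta_2w_1-\zeta_1w_2,0).
$$
Putting $w_1=0$, we see that $\zeta_2^2$ divides $f_2(\cdot,0)$. The degree bound forces $f_2(\cdot,0)=0$, and so $f_2=0$.
\endpf

\noindent{\bf Proof of Theorem \ref{twobody}:} Suppose that the lifts exist. By Lemma \ref{rigid}(ii), the lift of $\co_x(\check P)$ commutes with every $\varpi\co_\la(\check Q)$.

Extend the weight to $\q$ as follows. The two copies of $A$ in $\cal M$ get weights $-\frac12$ and $\frac12$, their duals get the opposite weights, and $\zeta$ gets weight $0$. Write $\EE=\EE_+\oplus\EE_-$ accordingly. A second grading of $\q$ gives degrees $0,1,2$ to $\alg,\EE,\zeta$. Passing to a component, we may assume that the lift of $\co_x(\check P)$ is homogeneous for both gradings.

\medskip\noindent\emph{Step 1: the third site.} Put $\zeta_1=\zeta_2=1$, and filter the quotient algebra by $\deg\alg=1$ and $\deg\EE=\frac12$. The centralizer of $\co(\EE)$ is
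$$
{\cal A}=U(\alg)^{\otimes2}\otimes{\cal W}.
$$
The first two factors are generated by $\iota'_j(a)=\iota_j(a-\varpi m'(a))$, $j=1,2$. The factor $\cal W$ is the Weyl algebra on $(\iota_1-\iota_2)(\EE)/\sqrt2$. Let $\iota'_3(a)=\varpi m'(a)\in\cal W$. This defines a homomorphism $U(\alg)^{\otimes3}\to\cal A$ with $z_3\mapsto0$, which we suppress from the notation. Since $m'$ is quadratic, on symbols we have
$$
\co_\la(\check a)=\sum_{j=1}^3\frac{\iota'_j(a)}{\la-\ep_j}.
$$
So the Hamiltonians of the theorem become nonzero multiples of those of the three-site Gaudin model of $\alg$, for $\la\ne\ep_3$.

Some linear combination of the $\varpi\co_\la(\check Q)$ therefore has symbol $H_1$. It differs from $\varpi(H_1)$ by an element of weight $2$ and degree less than $2$, that is, by a combination of $z_1$ and $z_2$. So, after rescaling, our lift gives an element $\hat P\in\cal A$ of weight $4$ with symbol $P_x$. It commutes with $\varpi(H_1)$ and with the diagonal $\alg$, and it is even in $\EE$.

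Let $*$ be the anti-automorphism of $\cal A$ that is the antipode on $U(\alg)^{\otimes2}$ and multiplication by $\sqrt{-1}$ on the generators of $\cal W$. It is an involution on the even part, and it acts on symbols of degree $k$ as $(-1)^k$. Replace $\hat P$ by $(\hat P-\hat P^*)/2$. Then $\hat P-\varpi(P_x)$ has degree at most $3$. Its symbol $R$ in degree $3$ is $\alg$-invariant and has weight $4$. By Lemma \ref{comm},
\begin{equation}\label{red2}
\{R,H_1\}+\{T,H_1\}=0 .
\end{equation}

\noindent\emph{Step 2: the eigenvalue.} The levels of $\EE_+$ and $\EE_-$ are $\frac12$ and $\frac32$, and $R$ has level $2$. Over $\CC[z_1,z_2]$, the space of level $1$ is
$$
{\cal V}=\iota'_1(V)\oplus\iota'_2(V)\oplus S^2\EE_+ .
$$
It contains ${\cal V}_0=V\otimes\CC^3$, because $m'(V)\subset S^2\EE_+$. The element $H_1$ acts on ${\cal V}_0$ as $J\otimes h$, and on ${\cal V}/{\cal V}_0$ as $z_1t/(\ep_1-\ep_3)$.

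Let $T$ act on ${\cal V}_0$ as in section \ref{anomaly}, with $z_3=0$. Let ${\cal G}:{\cal V}_0\to\cal V$ be the sum of this action and $\{R,\cdot\}$. By (\ref{red2}), $\cal G$ commutes with $H_1$. It also commutes with $\s$.

Restrict to the line (\ref{line}). If $v$ lies in one of the four summands of $V$, then $v\otimes\psi$ is an eigenvector of $H_1$ whose eigenvalue is a nonzero constant. Over $\CC(\rho)$ no such eigenvalue occurs on ${\cal V}/{\cal V}_0$. Since $\psi$ spans $\ker(h-1)$, it follows that
$$
{\cal G}(v\otimes\psi)=X(\rho)v\otimes\psi,\qquad X(\rho)\in\CC(\rho)\otimes\End_\s V .
$$
For $j=1,2$ we have, as before,
$$
{\cal G}(\iota'_jv)\equiv\iota'_j\big((s_j+\vartheta_jK)v\big)\pmod{z_j},
$$
where $s_j$ is a polynomial with values in $\s$. The only terms of $R$ that fail to commute with $S^2\EE_+$ are those in $\EE_+\EE_-$. Their sum $B$ is $\s$-invariant, and
$$
{\cal G}(\iota'_3v)=\{B,m'(v)\}+\vartheta_3\,m'(Kv).
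$$
Comparing the components in $\iota'_1(V)$ shows that $X(\rho)$ is a polynomial. Comparing residues shows that $X(\ep_j)-\vartheta_j|_{\rho=\ep_j}K$ lies in $\s$ for $j=1,2$, and satisfies the hypothesis of Lemma \ref{rigid}(i) for $j=3$. So $g=\chi(X(\rho))$ takes the three values prescribed in (\ref{interp}).

Finally, the entries of $\cal G$ are quadratic in $\rho$, and $\cal G$ kills $V\otimes{\bf 1}$ by invariance. As in Step 5 of section \ref{anomaly}, this gives $\deg g\le1$. Then (\ref{interp}) gives $3\le2$, a contradiction.
\endpf

\section{Conclusions}\label{conclusion}

For Casimirs of degree at most three, the rational loop coproduct method is quantized by symmetrization for every Lie algebra. In general it cannot be quantized. The Gaudin map fails in degree five, and the two-body map fails, for lifts with coalgebra symmetry, in degree ten. The mechanism is that the symmetrization of the cubic Casimir $F$ acts on $V$ as an outer derivation. For $c=\pm1$ this derivation is $9\ad_t$, and then the correction $-T$ cancels the term found in Lemma \ref{comm}.

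Several questions remain. We have not decided the case of degree four, the only one between Theorems \ref{main} and \ref{gaudin}. We do not know whether the symmetry assumption can be removed for two, three or four sites. Our obstructions concern lifts in the enveloping algebra itself, and say nothing about localizations in which central elements are inverted. Finally, it would be interesting to extend Theorem \ref{main} to trigonometric and elliptic loop coproducts and to non-linear Poisson algebras.

\end{document}
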